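\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,bm,hyperref}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bE}{\bar{\mathcal{E}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\ph}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,d\bm{x}}
\newcommand{\dt}{\,dt}
\newcommand{\ds}{\,ds}
\newcommand{\no}[1]{\| #1 \|}
\newcommand{\inn}[2]{\langle #1 , #2 \rangle}
\newcommand{\GD}{\Gamma_D}
\newcommand{\GN}{\Gamma_N}
\newcommand{\pdn}{\partial_{\mathbf n}}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
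\numberwithin{equation}{section}

\title{On the existence of weak solutions to a Cahn--Hilliard tumour model with elasticity: a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Garcke, Lam and Signori proved the existence of weak solutions for a tumour model which couples a Cahn--Hilliard equation with a mass source to linear elasticity and to a nutrient equation. We give a shorter proof of their theorem. The displacement and the nutrient solve linear problems and are eliminated, and the phase field is constructed by one minimisation per time step. The source term prevents the usual comparison with the previous state, but that state becomes admissible after adding a constant, and this single comparison gives the energy estimate. There is only one limit passage. It covers general initial data and the quasi-static nutrient, and it needs no Galerkin bases, truncation, elliptic regularity or Aubin--Lions lemma.
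\end{abstract}

\section{Introduction}
Phase field models describe a growing tumour by an order parameter $\ph$ which is close to $1$ in the tumour and close to $-1$ in the host tissue. Growth deforms the tissue, and the resulting stresses slow the growth down. Building on Lima et al.~\cite{Lima}, Garcke, Lam and Signori \cite{GLS} proposed a system which accounts for this feedback and for a diffusing nutrient.

To write it down, fix $T>0$ and a bounded domain $\Omega\subset\R^d$, $d=2,3$. Its boundary is $\Gamma=\overline{\Gamma}_D\cup\overline{\Gamma}_N$, where $\GD$ and $\GN$ are disjoint and relatively open, and $\GD$ has positive surface measure. With $Q:=\Omega\times(0,T)$, $\Sigma:=\Gamma\times(0,T)$ and the outer unit normal $\mathbf n$, the system is
\begin{subequations}\label{sys}
\begin{alignat}{2}
\ph_t&=\dive\big(m(\ph,\s,\bu,\E(\bu))\nabla\mu\big)+U(\ph,\s,\E(\bu))\quad&&\text{in }Q,\\
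\mu&=-\eps\Delta\ph+\eps^{-1}\psi'(\ph)-\chi\s+W_{,\ph}(\ph,\E(\bu))&&\text{in }Q,\\
\beta\s_t&=\Delta\s+S(\ph,\s)&&\text{in }Q,\\
\bm 0&=\dive W_{,\E}(\ph,\E(\bu))&&\text{in }Q,\\
\ph(0)&=\ph_0,\quad\s(0)=\s_0&&\text{in }\Omega,\\
0&=\pdn\ph=\pdn\mu=\pdn\s+\kappa(\s-\s_B)&&\text{on }\Sigma,\\
\bu&=\bm 0&&\text{on }\GD\times(0,T),\\
W_{,\E}\,\mathbf n&=\bg&&\text{on }\GN\times(0,T).
\end{alignat}
\end{subequations}
Here $\mu$ is the chemical potential, $\s$ the nutrient, $\bu$ the displacement and $\E(\bu)=\frac12(\nabla\bu+(\nabla\bu)^t)$ the strain. The elastic energy density is built from an elasticity tensor $\CC$ and a stress-free strain $\bE$,
\begin{equation}\label{W}
W(s,\A)=\tfrac12(\A-\bE(s)):\CC(s)(\A-\bE(s)),\qquad s\in\R,\ \A\in\R^{d\times d},
\end{equation}
and $W_{,\ph}$, $W_{,\E}$ are its derivatives in the first and second argument. The source terms are
\begin{align*}
U(\ph,\s,\E(\bu))&=\frac{\lambda_pf(\ph)\s}{1+|W_{,\E}(\ph,\E(\bu))|}-\lambda_ak(\ph),\\
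S(\ph,\s)&=-\lambda_ch(\ph)\s+B(\s_c-\s).
\end{align*}
They model proliferation and death of cells, and consumption and supply of nutrient.

The basic result on \eqref{sys} is the existence of global weak solutions \cite[Thm.~1]{GLS}. For the elastic Cahn--Hilliard system without sources, Garcke \cite{Gela} had obtained solutions by minimising movements, a method due to De Giorgi (see \cite{AGS}). As the sources destroy the gradient flow structure, the proof in \cite{GLS} uses a Galerkin method instead. It truncates $U$, reduces a differential-algebraic system for all four unknowns to ordinary differential equations, and combines five tested equations with suitable weights. A first limit gives solutions for $\ph_0\in H^2(\Omega)$. A second, based on an elliptic regularisation of $\ph_0$, gives general initial data, and a third gives $\beta=0$.

Later existence proofs for related systems also rely on Galerkin approximation or regularisation. We refer to \cite{AGH,RSBR} for the Cahn--Hilliard--Biot system, and to \cite{Cav} for a regularised time discretisation of a tumour model with damage, in which the elasticity tensor does not depend on $\ph$.

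In this paper we show that minimising movements do apply to \eqref{sys}, and that they give a simpler proof. It rests on three observations.
\begin{enumerate}[label=(\roman*)]
\item For given $\ph$, the equations for $\bu$ and $\s$ are linear, and their solutions depend continuously on $\ph$ in $L^2$. We solve them exactly. Then $0\le\s\le M$ is known from the start, and neither unknown needs a compactness argument.
\item In a time step of length $\tau$ the source changes the mean of $\ph$ by some $r=O(\tau)$. We compare the new state with the old state plus the constant $r$. This leaves the gradient energy unchanged, and changes the remaining energy by a relative amount $O(\tau)$. The mean-free part of $U$ and the chemotactic flux only enter the dissipation, where they are harmless.
\item The discrete equations hold for all test functions. Weak convergence of the right-hand side of the mass balance therefore gives convergence of the phase field at every time, and the chemical potential can be identified one time at a time.
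\end{enumerate}

Several ingredients are borrowed. The use of the direct method, and the treatment of $\psi'$ by uniform integrability, follow \cite{Gela}. The comparison principle for $\s$ and the estimate for the mean of the chemical potential are as in \cite{GLS}. A minimisation step with a mass source and prescribed mean appears, for a finite element scheme, in Storvik et al.~\cite[Prop.~1]{SBNR}; the stability result derived from it there assumes that the source vanishes. For minimising out a quasi-static variable see Rossi and Savar\'e \cite{RS}, and for the explicit treatment of non-variational terms see Bacho, Emmrich and Mielke \cite{BEM}. The estimate behind (ii) is analogous to the control of the power by the energy in rate-independent systems \cite{MR}. What we add is the comparison (ii) and its combination with (i) and (iii). No result of these works is used in the proof.

Section 2 contains the statement of the theorem and the textbook facts that we use. Section 3 contains the proof.

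\section{Main result}
We write $L^p$ and $H^1$ for the spaces over $\Omega$, and $\inn\cdot\cdot$ for the pairing of $(H^1)'$ with $H^1$. The inner product and norm of $L^2$ are $(\cdot,\cdot)$ and $\no\cdot$, and a subscript $\Gamma$ or $\GN$ indicates integration over that set. The mean of $v$ over $\Omega$ is $v_\Omega$, and $v_+:=\max(v,0)$. The space $X:=\{\bv\in(H^1)^d:\bv=\bm0\text{ on }\GD\}$ carries the $H^1$-norm, and Korn's inequality \cite[Thm.~6.15-4]{Ciarlet} states that $\no\bv_X\le C\no{\E(\bv)}$ for $\bv\in X$.

Besides the Poincar\'e and trace inequalities and the theorems of Lax--Milgram, Rellich and Vitali, we use the following two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Superposition operators.} Let $\gamma\in\{1,2\}$, and let $\Phi(\bm x,z)$ be measurable in $\bm x\in\Omega$ and continuous in $z\in\R^l$, with $|\Phi(\bm x,z)|^\gamma\le a(\bm x)+C|z|^2$ for some $a\in L^1$. Then $z\mapsto\Phi(\cdot,z)$ is continuous from $(L^2)^l$ to $L^\gamma$.
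\item\label{F2} \emph{Linear parabolic equations} (J.-L.~Lions, see \cite[Thm.~10.9]{Brezis}). Let $a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $H^1$, measurable in $t$, with $a(t;v,v)\ge c\no v_{H^1}^2-C\no v^2$ and $c>0$. For $\ell\in L^2(0,T;(H^1)')$ and $v_0\in L^2$ there is a unique $v\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$ with $v_t+a(t;v,\cdot)=\ell$ and $v(0)=v_0$. Every function $v$ in this space belongs to $C^0([0,T];L^2)$ and, by mollification in time, satisfies
\[
\inn{v_t}{v}=\tfrac12\tfrac d{dt}\no v^2,\qquad\inn{v_t}{v_+}=\tfrac12\tfrac d{dt}\no{v_+}^2 .
\]
\end{enumerate}

\begin{defn}[Weak solution]\label{def}
A weak solution to \eqref{sys} consists of functions $\ph,\mu,\s\in L^2(0,T;H^1)$ and $\bu\in L^2(0,T;X)$ such that $\ph$ and $\beta\s$ belong to $H^1(0,T;(H^1)')$, take the initial values $\ph_0$ and $\beta\s_0$, and
\begin{subequations}
\begin{align}
0&=\int_0^T\inn{\ph_t}\zeta+(m(\ph,\s,\bu,\E(\bu))\nabla\mu,\nabla\zeta)-(U(\ph,\s,\E(\bu)),\zeta)\dt,\label{w1}\\
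0&=\int_0^T(\mu+\chi\s,\xi)-\eps(\nabla\ph,\nabla\xi)-(\eps^{-1}\psi'(\ph)+W_{,\ph}(\ph,\E(\bu)),\xi)\dt,\label{w2}\\
0&=\int_0^T\inn{\beta\s_t}\zeta+(\nabla\s,\nabla\zeta)+\kappa(\s-\s_B,\zeta)_\Gamma-(S(\ph,\s),\zeta)\dt,\label{w3}\\
0&=\int_0^T(\CC(\ph)(\E(\bu)-\bE(\ph)),\nabla\bet)-(\bg,\bet)_{\GN}\dt\label{w4}
\end{align}
\end{subequations}
whenever $\zeta\in L^2(0,T;H^1)$, $\xi\in L^2(0,T;H^1)\cap L^\infty(Q)$ and $\bet\in L^2(0,T;X)$.
\end{defn}

\begin{thm}[Existence, {\cite[Thm.~1]{GLS}}]\label{thm}
Let $\Omega$ be convex or of class $C^{1,1}$, and assume the following.
\begin{enumerate}[label=$(\mathrm{A}\arabic*)$]
\item\label{A1} $\bg\in L^2(\GN)^d$, $\eps>0$ and $\beta,B,\kappa,\chi\ge0$, with $\beta+B+\kappa>0$.
\item\label{A2} $\psi=\psi_1+\psi_2\ge0$ and $\psi'(0)=0$, where $\psi_1,\psi_2\in C^2(\R)$, $\psi_1$ is convex and $\psi_2''$ is bounded. For every $\delta>0$ there is $C_\delta$ with $|\psi_1'|\le\delta\psi_1+C_\delta$.
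\item\label{A3} The functions $m,f,h,k$ are continuous, with $0\le h\le1$, $|f|\le1$, $|k|\le1$ and $C_2\le m\le C_3$ for positive constants $C_2,C_3$.
\item\label{A4} $W\in C^1(\R\times\R^{d\times d})$ has the form \eqref{W}, with $\CC$ and $\bE$ Lipschitz continuous and differentiable. The tensor $\CC$ is bounded, $\CC_{ijkl}=\CC_{jikl}=\CC_{klij}$, and there is $C_4>0$ with $\A:\CC(s)\A\ge C_4|\A|^2$ for all $s\in\R$ and all symmetric $\A$.
\item\label{A5} $\lambda_p,\lambda_a,\lambda_c\in C^0([0,T])$, $\s_c\in L^\infty(Q)$ and $\s_B\in L^\infty(\Sigma)$ are non-negative.
\item\label{A6} $\ph_0\in H^1$, $\psi(\ph_0)\in L^1$, and $\s_0\in L^2$ satisfies
\[
0\le\s_0\le M:=\max\big(\no{\s_c}_{L^\infty(Q)},\no{\s_B}_{L^\infty(\Sigma)}\big).
\]
\end{enumerate}
Then \eqref{sys} has a weak solution with $0\le\s\le M$ a.e.\ in $Q$ and
\begin{equation}\label{En}
\begin{aligned}
&\sup_{t\in(0,T)}\Big(\no{\ph(t)}_{H^1}^2+\no{\psi(\ph(t))}_{L^1}+\beta\no{\s(t)}^2+\no{\bu(t)}_X^2\Big)+\no\ph_{H^1(0,T;(H^1)')}^2\\
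&\quad+\beta\no\s_{H^1(0,T;(H^1)')}^2+\no\mu_{L^2(0,T;H^1)}^2+\no\s_{L^2(0,T;H^1)}^2\le C(1+\beta\no{\s_0}^2).
\end{aligned}
\end{equation}
The constant $C$ is independent of $\s_0$, and depends on $\ph_0$ and $\bg$ only through $\no{\ph_0}_{H^1}$, $\no{\psi(\ph_0)}_{L^1}$ and $\no\bg_{L^2(\GN)}$. If the weight $\beta$ of $\no\s^2_{H^1(0,T;(H^1)')}$ is replaced by $\beta^2$, then $C$ is also independent of $\beta\le1$.
\end{thm}

\begin{remark}
We have made two conventions of \cite{GLS} explicit. The property $W\in C^1$ is recorded there, directly after the theorem, as contained in \ref{A4}, and is used in the proof. For $\beta=0$ the terms with a factor $\beta$ are absent, so that, as in \cite[Thm.~2]{GLS}, $\s$ has no time derivative and no initial value.
\end{remark}

\begin{remark}
With the weight $\beta$, the constant in \eqref{En} cannot be uniform as $\beta\to0$. Take $\kappa=\lambda_c=\s_0=0$, $B=1$ and $\s_c=\s_c(t)$, so that $\beta\s'=\s_c-\s$. A uniform constant would give
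\[
\no{\s_c(\cdot+\beta)-\s_c}_{L^2(0,T-\beta)}\le3\beta\no{\s'}_{L^2(0,T)}=O(\beta^{1/2}),
\]
which fails for general bounded $\s_c$.
\end{remark}

\begin{remark}
The proof works for a bounded Lipschitz domain in any dimension. Of \ref{A2} it uses only that $0\le\psi\in C^1(\R)$ satisfies \eqref{psi} below.
\end{remark}

\section{Existence}
The letters $c,C$ denote positive constants which do not depend on $\s_0$ or on the time step. They depend on $\beta$, $\ph_0$ and $\bg$ only through upper bounds for $\beta$ and for the three norms named in Theorem \ref{thm}. We write $C_\beta$ for a constant which may blow up as $\beta\to0$. By \ref{A4}, $W\ge0$ and
\begin{equation}\label{Wgrowth}
W(s,\A)+|W_{,\ph}(s,\A)|+|W_{,\E}(s,\A)|^2\le C(1+s^2+|\A|^2).
\end{equation}

\subsection{The two linear problems}
\paragraph{Displacement.}
Let $\phi\in L^2$. By Korn's inequality and the Lax--Milgram theorem, the quadratic functional $\bv\mapsto\int_\Omega W(\phi,\E(\bv))\dx-(\bg,\bv)_{\GN}$ has a unique minimiser $\bu[\phi]\in X$, characterised by
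\begin{equation}\label{u:eq}
(W_{,\E}(\phi,\E(\bu[\phi])),\E(\bet))=(\bg,\bet)_{\GN}\qquad\forall\,\bet\in X.
\end{equation}
We claim that
\begin{equation}\label{u:prop}
\no{\bu[\phi]}_X\le C(1+\no\phi),\qquad\bu[\,\cdot\,]:L^2\to X\text{ is continuous}.
\end{equation}
The bound follows by taking $\bet=\bu[\phi]$. If $\phi_j\to\phi$ in $L^2$, subtract the two equations and take $\bet=\bu[\phi_j]-\bu[\phi]$. This gives
\[
C_4\no{\E(\bet)}\le\no{W_{,\E}(\phi_j,\E(\bu[\phi]))-W_{,\E}(\phi,\E(\bu[\phi]))},
\]
and the right-hand side tends to zero by \eqref{Wgrowth} and \ref{F1}.

\paragraph{Nutrient.}
Set $b(v,\zeta):=(\nabla v,\nabla\zeta)+\kappa(v,\zeta)_\Gamma+B(v,\zeta)$. For $\phi\in L^2(Q)$ let $\s=\s[\phi]$ be the solution of
\begin{equation}\label{s:eq}
\inn{\beta\s_t}\zeta+b(\s,\zeta)+(\lambda_ch(\phi)\s,\zeta)=\kappa(\s_B,\zeta)_\Gamma+B(\s_c,\zeta)
\end{equation}
for all $\zeta\in H^1$ and a.e.\ $t$, with $\s(0)=\s_0$ if $\beta>0$. For $\beta>0$ it is given by \ref{F2}. For $\beta=0$ the form $b$ is coercive on $H^1$, since $B+\kappa>0$, and we apply the Lax--Milgram theorem in $L^2(0,T;H^1)$. In both cases
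\begin{equation}\label{s:coer}
\no v_{L^2(0,t;H^1)}^2\le C_\beta\sup_{s\le t}\,[v]_s,\quad\text{where}\quad[v]_t:=\frac\beta2\no{v(t)}^2+\int_0^tb(v,v)\ds.
\end{equation}

Each of the functions $v=-\s$ and $v=\s-M$ satisfies
\[
\inn{\beta v_t}\zeta+b(v,\zeta)+(\lambda_ch(\phi)v,\zeta)\le0\qquad\text{for }\zeta\ge0,
\]
and $v(0)\le0$ if $\beta>0$. Taking $\zeta=v_+$ gives $[v_+]_t\le0$ for all $t$, hence $v_+=0$. Thus $\s$ and its trace take values in $[0,M]$. Now $\zeta=\s$ in \eqref{s:eq} gives $[\s]_T\le C$, and the equation itself then bounds $\beta\s_t$. So, uniformly in $\phi$,
\begin{equation}\label{s:bd}
0\le\s[\phi]\le M,\qquad\no{\s[\phi]}_{L^2(0,T;H^1)}+\no{\beta\s[\phi]_t}_{L^2(0,T;(H^1)')}\le C.
\end{equation}
Finally, subtract the equations for $\phi_1$ and $\phi_2$ and test with $v=\s[\phi_1]-\s[\phi_2]$. This yields $[v]_t\le\int_0^t\lambda_c\big((h(\phi_2)-h(\phi_1))\s[\phi_2],v\big)\ds$. As $|\s[\phi_2]v|\le M^2$, we obtain from \eqref{s:coer}
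\begin{equation}\label{s:cts}
\no{\s[\phi_1]-\s[\phi_2]}_{L^2(0,t;H^1)}^2\le C_\beta\int_0^t\no{h(\phi_1)-h(\phi_2)}_{L^1}\ds.
\end{equation}
In particular, the restriction of $\s[\phi]$ to $(0,t)$ depends only on that of $\phi$.

\subsection{The reduced energy}
Let $P(s):=1+s^2+\psi(s)$ and $G(s,\A):=\eps^{-1}\psi(s)+W(s,\A)$. Since $\psi_2''$ is bounded, we have $|\psi_2'(s)|\le C(1+|s|)$ and $\psi_1\le CP$. Hence \ref{A2} implies, with new constants $C_\delta$,
\begin{equation}\label{psi}
|\psi'|\le\delta P+C_\delta\qquad\text{for every }\delta>0.
\end{equation}
In particular $|P'|\le CP$. Integrating this inequality and using \eqref{Wgrowth}, we find
\begin{equation}\label{shift}
P(s+r)\le e^{C|r|}P(s),\qquad|G_{,\ph}(s+r,\A)|\le Ce^{C|r|}\big(P(s)+|\A|^2\big).
\end{equation}
For $\phi\in D:=\{\phi\in H^1:\psi(\phi)\in L^1\}$ and $\bv\in X$ define
\begin{align*}
E(\phi,\bv)&:=\int_\Omega\frac\eps2|\nabla\phi|^2+G(\phi,\E(\bv))\dx-(\bg,\bv)_{\GN},&N(\phi)&:=\int_\Omega|\nabla\phi|^2+P(\phi)\dx,\\
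F(\phi)&:=E(\phi,\bu[\phi])=\min_{\bv\in X}E(\phi,\bv),&\GG(\phi)&:=G_{,\ph}(\phi,\E(\bu[\phi])).
\end{align*}

\paragraph{Bounds.}
We have
\begin{equation}\label{F:bd}
cN(\phi)-C(1+\phi_\Omega^2)\le F(\phi)\le CN(\phi),\qquad\no{\GG(\phi)}_{L^1}\le CN(\phi).
\end{equation}
The upper bounds follow from \eqref{Wgrowth}, \eqref{u:prop} and \eqref{shift}. For the lower bound, drop $W\ge0$, estimate $|(\bg,\bu[\phi])_{\GN}|\le C(1+\no\phi)$, and use $\no\phi\le C(\no{\nabla\phi}+|\phi_\Omega|)$ with Young's inequality.

\paragraph{Variations.}
Let $\phi\in D$ and $\xi\in H^1\cap L^\infty$. By \eqref{shift}, $\phi+r\xi\in D$ for all $r\in\R$, and we may differentiate under the integral sign:
\begin{equation}\label{F:var}
\frac d{dr}\Big|_{r=0}E(\phi+r\xi,\bu[\phi])=\eps(\nabla\phi,\nabla\xi)+(\GG(\phi),\xi).
\end{equation}
Adding a constant does not change $\nabla\phi$. Therefore \eqref{shift} and \eqref{u:prop} also give the key inequality
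\begin{equation}\label{F:shift}
F(\phi+r)\le E(\phi+r,\bu[\phi])\le F(\phi)+C|r|e^{C|r|}N(\phi)\qquad\forall\,r\in\R.
\end{equation}

\paragraph{Weak limits.}
If $\phi_j\to\phi$ weakly in $H^1$ and $\sup_jN(\phi_j)<\infty$, then $\phi\in D$ and
\begin{equation}\label{F:lim}
N(\phi)\le\liminf_jN(\phi_j),\quad F(\phi)\le\liminf_jF(\phi_j),\quad\GG(\phi_j)\to\GG(\phi)\text{ in }L^1.
\end{equation}
Indeed, $\phi_j\to\phi$ in $L^2$ and in measure by Rellich's theorem, and so $\bu[\phi_j]\to\bu[\phi]$ in $X$. By \ref{F1}, the terms involving $W$ and $W_{,\ph}$ converge in $L^1$. Fatou's lemma and the weak lower semicontinuity of the norm now give the two inequalities. By \eqref{psi},
\[
\int_A|\psi'(\phi_j)|\dx\le\delta\sup_iN(\phi_i)+C_\delta|A|
\]
for all measurable $A\subset\Omega$ and all $\delta>0$. Thus $\psi'(\phi_j)\to\psi'(\phi)$ in $L^1$ by Vitali's theorem.

\subsection{Time discretisation}
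We use the unknown $w=\mu+\chi\s$, which turns chemotaxis into a given flux. Let $\tau=T/K$ with $K\in\mathbb N$, $t_n=n\tau$ and $I_n=(t_{n-1},t_n]$. Starting from $\ph^0:=\ph_0$, we construct $\ph^n\in D$ and $w^n\in H^1$ for $n=1,\dots,K$. On $I_n$ we write $\ph_\tau:=\ph^n$, $\ph_\tau^-:=\ph^{n-1}$ and $w_\tau:=w^n$, and we set
\begin{align*}
\s_\tau&:=\s[\ph_\tau^-],&m_\tau&:=m(\ph_\tau^-,\s_\tau,\bu_\tau,\E(\bu_\tau)),\\
\bu_\tau(t)&:=\bu[\ph_\tau^-(t)],&U_\tau&:=U(\ph_\tau^-,\s_\tau,\E(\bu_\tau)).
\end{align*}
By \eqref{s:cts}, these four functions are determined on $(0,t_n)$ by $\ph^0,\dots,\ph^{n-1}$. Moreover $C_2\le m_\tau\le C_3$, and $|U_\tau|\le C$ by \eqref{s:bd}. Define
\[
a_n(v,\zeta):=\int_{I_n}(m_\tau\nabla v,\nabla\zeta)\dt,\qquad\ell_n(\zeta):=\int_{I_n}(U_\tau,\zeta)+\chi(m_\tau\nabla\s_\tau,\nabla\zeta)\dt.
\]
The $n$-th step consists in solving
\begin{subequations}\label{d}
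\begin{alignat}{2}
(\ph^n-\ph^{n-1},\zeta)+a_n(w^n,\zeta)&=\ell_n(\zeta)\qquad&&\forall\,\zeta\in H^1,\label{d1}\\
\eps(\nabla\ph^n,\nabla\xi)+(\GG(\ph^n),\xi)&=(w^n,\xi)\qquad&&\forall\,\xi\in H^1\cap L^\infty.\label{d2}
\end{alignat}
\end{subequations}

The choice $\zeta=1$ shows that $\ph^n$ has to lie in
\[
D_n:=\{\phi\in D:\phi_\Omega=\ph^{n-1}_\Omega+r_n\},\qquad r_n:=\ell_n(1)/|\Omega|.
\]
Note that $|r_n|\le C\tau$ and $\ph^{n-1}+r_n\in D_n$. For $\phi\in D_n$, the right-hand side of
\begin{equation}\label{p}
a_n(p,\zeta)=\ell_n(\zeta)-(\phi-\ph^{n-1},\zeta)\qquad\forall\,\zeta\in H^1
\end{equation}
vanishes on constants. By the Lax--Milgram theorem, \eqref{p} has a unique solution $p=p[\phi]\in H^1$ of mean zero, which depends affinely on $\phi$ and continuously with respect to the $L^2$-norm of $\phi$. Let $\ph^n$ be a minimiser of
\[
J_n(\phi):=F(\phi)+\tfrac12a_n(p[\phi],p[\phi]),\qquad\phi\in D_n.
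\]
It exists because $J_n\ge cN-C(1+(\ph^{n-1}_\Omega+r_n)^2)$ by \eqref{F:bd}, so that \eqref{F:lim} and Rellich's theorem apply to a subsequence of a minimising sequence.

To verify \eqref{d}, write $p=p[\ph^n]$ and let $\xi\in H^1\cap L^\infty$ have mean zero. Then $p[\ph^n+r\xi]=p+rq$, where $a_n(q,\zeta)=-(\xi,\zeta)$ for all $\zeta\in H^1$. The function
\[
r\mapsto E(\ph^n+r\xi,\bu[\ph^n])+\tfrac12a_n(p+rq,p+rq)
\]
is bounded below by $J_n(\ph^n+r\xi)$ and equals $J_n(\ph^n)$ at $r=0$. Hence it is minimal at $r=0$, and \eqref{F:var} gives
\[
\eps(\nabla\ph^n,\nabla\xi)+(\GG(\ph^n),\xi)=-a_n(q,p)=(p,\xi).
\]
With $w^n:=p+\GG(\ph^n)_\Omega$, equation \eqref{d2} holds for $\xi$ of mean zero and for $\xi=1$, and so for all $\xi$. Equation \eqref{d1} is \eqref{p}.

\subsection{A priori estimates}
We compare $\ph^n$ with $\ph^{n-1}+r_n$. The function $\tilde p:=p[\ph^{n-1}+r_n]$ has mean zero, so $(r_n,\tilde p)=0$. Testing its equation \eqref{p} with $\tilde p$ and using the Poincar\'e and Young inequalities, we get
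\begin{align*}
a_n(\tilde p,\tilde p)=\ell_n(\tilde p)&\le C\int_{I_n}(1+\no{\nabla\s_\tau})\no{\nabla\tilde p}\dt\\
&\le\tfrac12a_n(\tilde p,\tilde p)+C\int_{I_n}\big(1+\no{\nabla\s_\tau}^2\big)\dt.
\end{align*}
In view of \eqref{F:shift} and $|r_n|\le C\tau$, the inequality $J_n(\ph^n)\le J_n(\ph^{n-1}+r_n)$ therefore implies
\begin{equation}\label{step}
F(\ph^n)+\tfrac12a_n(w^n,w^n)\le F(\ph^{n-1})+C\tau N(\ph^{n-1})+C\int_{I_n}\big(1+\no{\nabla\s_\tau}^2\big)\dt.
\end{equation}
We sum over the steps and use \eqref{s:bd}, \eqref{F:bd} and $|\ph^n_\Omega|\le|(\ph_0)_\Omega|+CT$. This gives
\[
N(\ph^n)+\int_0^{t_n}\no{\nabla w_\tau}^2\dt\le C+C\tau\sum_{j=0}^{n-1}N(\ph^j),\qquad0\le n\le K.
\]
By induction, the right-hand side is at most $C(1+C\tau)^n\le Ce^{CT}$. Since $|w^n_\Omega|=|\GG(\ph^n)_\Omega|\le CN(\ph^n)$, we conclude that
\begin{equation}\label{apriori}
\max_{0\le n\le K}N(\ph^n)+\no{w_\tau}_{L^2(0,T;H^1)}^2\le C.
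\end{equation}

\subsection{Compactness and passing to the limit}
Put $\mu_\tau:=w_\tau-\chi\s_\tau$, and define $R_\tau(t)\in(H^1)'$ by
\begin{equation}\label{R}
\inn{R_\tau}\zeta:=(U_\tau,\zeta)-(m_\tau\nabla\mu_\tau,\nabla\zeta).
\end{equation}
By \eqref{s:bd} and \eqref{apriori}, the norms of $\mu_\tau$ in $L^2(0,T;H^1)$ and of $R_\tau$ in $L^2(0,T;(H^1)')$ are at most $C$. Along a subsequence $\tau\to0$ these functions have weak limits $\mu$ and $R$. We define
\[
\ph(t):=\ph_0+\int_0^tR\ds,\qquad\text{so that}\quad\ph_t=R,\quad\ph(0)=\ph_0.
\]
Summing \eqref{d1} gives $\ph^n=\ph_0+\int_0^{t_n}R_\tau\ds$. Thus $\ph_\tau(t)$ and $\ph_\tau^-(t)$ differ from $\ph_0+\int_0^tR_\tau\ds$ by at most $C\sqrt\tau$ in $(H^1)'$, and both converge to $\ph(t)$ weakly in $(H^1)'$. They are bounded in $H^1$ by \eqref{apriori}. Consequently, for every $t\in(0,T]$,
\begin{equation}\label{conv}
\ph_\tau(t),\ \ph_\tau^-(t)\to\ph(t)\quad\text{weakly in }H^1\text{ and strongly in }L^2.
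\end{equation}
In particular $\ph\in L^\infty(0,T;H^1)$, and $\ph_\tau^-\to\ph$ in $L^2(Q)$ by dominated convergence.

\paragraph{Nutrient and displacement.}
Set $\s:=\s[\ph]$ and $\bu(t):=\bu[\ph(t)]$. Then \eqref{w3}, the initial condition for $\beta\s$ and the bounds $0\le\s\le M$ hold by construction. So does \eqref{w4}, as the matrix $W_{,\E}$ in \eqref{u:eq} is symmetric. From \eqref{conv}, \eqref{u:prop}, \eqref{s:cts} and dominated convergence we obtain
\[
\bu_\tau\to\bu\text{ in }L^2(0,T;X),\qquad\s_\tau\to\s\text{ in }L^2(0,T;H^1).
\]

\paragraph{Mass balance.}
Along a further subsequence, $\ph_\tau^-$, $\s_\tau$, $\bu_\tau$ and $\E(\bu_\tau)$ converge a.e.\ in $Q$. The functions $m$ and $U$ are continuous, and $m_\tau$ and $U_\tau$ are uniformly bounded. Hence, for $\zeta\in L^2(0,T;H^1)$,
\[
U_\tau\to U(\ph,\s,\E(\bu)),\qquad m_\tau\nabla\zeta\to m(\ph,\s,\bu,\E(\bu))\nabla\zeta\qquad\text{in }L^2(Q).
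\]
Integrating \eqref{R} in time and letting $\tau\to0$ gives \eqref{w1}.

\paragraph{Chemical potential.}
Let $\xi\in L^2(0,T;H^1)\cap L^\infty(Q)$. By \eqref{d2},
\[
\int_0^T(\mu_\tau+\chi\s_\tau,\xi)\dt=\int_0^T\eps(\nabla\ph_\tau,\nabla\xi)+(\GG(\ph_\tau),\xi)\dt.
\]
By \eqref{conv}, \eqref{apriori} and \eqref{F:lim}, the integrand on the right converges for a.e.\ $t$ to $\eps(\nabla\ph,\nabla\xi)+(\GG(\ph),\xi)$. By \eqref{F:bd} and \eqref{apriori}, its modulus is at most $C(\no{\nabla\xi(t)}+\no\xi_{L^\infty(Q)})$. Dominated convergence gives \eqref{w2}, and so $(\ph,\mu,\s,\bu)$ is a weak solution.

\subsection{Energy inequality}
From \eqref{F:lim}, \eqref{apriori} and \eqref{conv} we have $N(\ph(t))\le C$ for every $t$, and then $\no{\bu(t)}_X\le C$ by \eqref{u:prop}. The weak limits $\mu$ and $\ph_t=R$ inherit the bounds of $\mu_\tau$ and $R_\tau$, and $\s$ satisfies \eqref{s:bd}. Thus the left-hand side of \eqref{En}, with the weight $\beta^2$ in front of $\no\s^2_{H^1(0,T;(H^1)')}$, is at most $C$. This is the last assertion of the theorem. For fixed $\beta>0$, dividing the bound for that one term by $\beta$ gives \eqref{En} as written, and for $\beta=0$ the term is absent. This proves Theorem \ref{thm}.\qed

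\end{document}
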